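\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\CW}{\mathsf{CW}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of entropic repulsion in an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Velenik's theorem on the height of an interface
above an attractive hard wall, in the complete wetting regime and in a weak
convex external potential. The argument covers all uniformly convex
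interactions and treats all dimensions $d\geq2$ together. It needs neither
correlation inequalities nor earlier results on entropic repulsion: we quote
only Pr\'ekopa's theorem and the order of magnitude of the Green function of
simple random walk.
\end{abstract}

\section{Introduction and results}

\subsection{Effective interface models}

A hard wall pushes a random interface to a height much larger than its typical
fluctuations~\cite{BEF,BDZ95,DG,BDG}. An attraction to the wall competes with
this repulsion and may produce a wetting transition~\cite{BDZ00,CV};
see~\cite{V06} for a survey. Velenik~\cite{V04} determined the order of the
height when the attraction is too weak to bind the interface, which is held
down only by a small external potential. This note gives a simpler proof of
his result.

Let $d\geq2$ and $\Lambda_N=\{-N,\dots,N\}^d$. A configuration is a finitely
supported function $X:\Z^d\to\R$. For finite $D\subset\Z^d$, we write $\R^D$
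for the configurations vanishing outside $D$. The energy is
\[
\W(X)=\sum_{\langle i,j\rangle}\U(X_i-X_j)\,,
\]
where the sum is over unoriented nearest-neighbor bonds. Accordingly $\U$ is
even. We normalize it by $\U(0)=0$ and assume that
$\kappa^{-1}\leq\U''\leq\kappa$ for some $\kappa\geq1$. The external potential
$\V:\R^+\to\R^+$ is convex and increasing, with $\V(0)=0$, $\V\not\equiv0$ and
\begin{equation}\label{eq_growth}
\limsup_{x\to\infty}\V(\alpha x)/\V(x)<\infty\qquad\text{for all }\alpha>0\,.
\end{equation}
For $\lambda,\upsilon\geq0$, the law of the interface is the probability
measure on $\R^{\Lambda_N}$
\[
\Prob_{N,+,\lambda,\upsilon}(\dd X)=\frac{1}{Z_{N,+,\lambda,\upsilon}}\,
e^{-\W(X)-\lambda\sum_{i\in\Lambda_N}\V(X_i)}
\prod_{i\in\Lambda_N}\bigl(\one_{\{X_i\geq0\}}\dd X_i+\upsilon\,\delta_0(\dd X_i)\bigr)\,.
\]
The complete wetting regime is $\CW=[0,\upsilon_{\rm c})\cup\{0\}$, where
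\begin{equation}\label{eq_CW}
\upsilon_{\rm c}=\sup\Bigl\{\upsilon\,:\,\lim_{N\to\infty}|\Lambda_N|^{-1}
\log\frac{Z_{N,+,0,\upsilon}}{Z_{N,+,0,0}}=0\Bigr\}\,.
\end{equation}
Put $\bar X=|\Lambda_N|^{-1}\sum_{i\in\Lambda_N}X_i$. Let $\cH=|\log\lambda|$
if $d=2$, and $\cH=|\log\lambda|^{1/2}$ if $d\geq3$.

\begin{theorem}\label{thm_main}
Let $\upsilon\in\CW$. There are $\delta\in(0,1)$, depending only on $d$ and
$\kappa$, and $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and
$N>\lambda^{-4}$,
\begin{align}
\Prob_{N,+,\lambda,\upsilon}(\bar X\geq t\cH)
&\leq\exp\bigl\{-\tfrac t2\,\lambda\V(\cH)\,|\Lambda_N|\bigr\}
\qquad\text{for all }t\geq\delta^{-1}\,,\label{eq_UB}\\
\Prob_{N,+,\lambda,\upsilon}(\bar X\leq\delta\cH)
&\leq\exp\bigl\{-\lambda^{1/2}\,|\Lambda_N|\bigr\}\,.\label{eq_LB}
\end{align}
In particular, for any fixed $\eta\in(0,\delta]$, all small enough $\lambda$
and all $N>\lambda^{-4}$,
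\begin{equation}\label{eq_both}
\Prob_{N,+,\lambda,\upsilon}\bigl(\bar X\notin(\eta\cH,\eta^{-1}\cH)\bigr)
\leq\exp\bigl\{-\tfrac14\,\eta^{-1}\lambda\V(\cH)\,|\Lambda_N|\bigr\}\,.
\end{equation}
\end{theorem}

\begin{remark}
The bound~\eqref{eq_both} gives both forms of~\cite[Theorem~1]{V04}, with
$r=4$ and $c=1/4$ in the notation used there.
\end{remark}

The case $\V(x)=x$ models critical prewetting. The interface then bounds a
film of an unstable phase, which costs $\lambda$ per unit volume, and the
theorem says how fast the film thickens as $\lambda\searrow0$. The
one-dimensional problem is treated in~\cite{HV}, the planar Ising model
in~\cite{V04,IOSV}, and the regime $\upsilon>\upsilon_{\rm c}$ in~\cite{V07}.
We do not consider these here.

\subsection{Two auxiliary results and the method}

We compare every partition function with the free one,
\[
Z_D=\int_{\R^D}e^{-\W(X)}\,\dd X\qquad(Z_\emptyset=1)\,,
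\]
which has no wall, no pinning and no external potential. The first auxiliary
result gives a rate in the definition of complete wetting.

\begin{theorem}\label{thm_surface}
For each $w\in\CW$ there is $C_w\in[0,\infty)$ such that, for all $N\geq1$,
\[
Z_{N,+,0,w}\leq e^{C_wN^{d-1}}Z_{\Lambda_N}\,.
\]
\end{theorem}

The second is the repulsion estimate, for very weak pinning. We write
$Z_{N,+,0,u}(\cL)$ for the partition function restricted to an event $\cL$.

\begin{theorem}\label{thm_low}
There is $\delta>0$, depending only on $d$ and $\kappa$, such that, for all
small enough $\lambda$, all $N>\lambda^{-4}$ and all $0\leq u\leq\lambda$,
\[
Z_{N,+,0,u}(\bar X\leq\delta\cH)\leq e^{-\lambda^{1/3}|\Lambda_N|}\,Z_{\Lambda_N}\,.
\]
\end{theorem}

To our knowledge, the only earlier proof of Theorem~\ref{thm_main} is the one
in~\cite{V04}. It combines the FKG inequality with a theorem on confinement in
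a slab and a bound on the density of pinned sites. It also relies on three
results of Deuschel and Giacomin~\cite{DG}: upper and lower bounds on the
height of the repelled field, and a lower bound on the probability of staying
positive. These carry much of the difficulty.

We avoid them by never studying the typical behavior of the field conditioned
to be positive. Instead we use a dichotomy for the \emph{free} field in a box,
valid for every boundary condition: either the field is unlikely to come near
the wall, or it has a definite chance of crossing it (Lemma~\ref{lem_cell}).
A single shift of the field proves this. The chance may be as small as a power
of $\lambda$, which is why no multiscale argument is needed when $d=2$.
H\"older's inequality then extends Theorem~\ref{thm_low} to all of $\CW$.

Several ingredients are borrowed. From~\cite{V04} we keep the plan of bounding
the partition function from below by confinement to a slab, a problem going
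back to~\cite{BEF}, and the use of a grid whose cells are mostly free of pinned
sites. Conditioning on a sparse set to bound hard-wall probabilities from above
is classical~\cite{BDZ95,BDG}. Lemma~\ref{lem_shift} is Pfister's form of the
Mermin--Wagner argument~\cite{Pf}, as presented for random surfaces by
Mi\l{}o\'s and Peled~\cite[Section~1.1]{MP}. Lemma~\ref{lem_gauss} is a
one-site variant of the Brascamp--Lieb bound~\cite{BL}. Removing sites one at
a time is a familiar device in pinning problems~\cite{DV}, and
Theorem~\ref{thm_surface} is a superadditivity argument of the usual kind.

\section{Proofs}

Constants $c,C>0$ depend only on $d$ and $\kappa$, unless a subscript
indicates otherwise. In statements involving $\lambda$, we assume that
$N>\lambda^{-4}$ and that $\lambda$ is below a threshold depending only on
$d,\kappa,\V,\upsilon$. The two quoted facts are stated in
Appendix~\ref{app_tools}.

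\subsection{Preliminaries}

If $\xi$ is a configuration vanishing on $D$, let $\mu_D^\xi$ be the
probability measure on $\R^D$ with density proportional to $e^{-\W(X+\xi)}$.
Set $\mu_D=\mu_D^0$. For $i\in D$, define
\[
\cE(g)=\sum_{\langle j,k\rangle}(g_j-g_k)^2\,,\qquad
G_D(i)=\max_{g\in\R^D\setminus\{0\}}\frac{g_i^2}{\cE(g)}\,.
\]
Clearly $G_D(i)$ increases with $D$. Our first lemma uses the upper bound on
$\U''$, and the second uses the lower bound.

\begin{lemma}\label{lem_shift}
For a measurable set $S\subset\R^D$, put $I_S(g)=\int_Se^{-\W(X+g)}\dd X$.
Then, for all configurations $\xi$ and $g$,
\begin{equation}\label{eq_shift}
I_S(\xi+g)\,I_S(\xi-g)\geq e^{-\kappa\cE(g)}\,I_S(\xi)^2\,.
\end{equation}
If $S=-S$, then
\begin{equation}\label{eq_sym}
I_S(g)\geq e^{-\kappa\cE(g)/2}\,I_S(0)\,.
\end{equation}
Moreover, for all $A\subset D$,
\begin{equation}\label{eq_unpin}
Z_{D\setminus A}\leq e^{\kappa d|A|}\,Z_D\,.
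\end{equation}
\end{lemma}

\begin{proof}
Since $\U''\leq\kappa$, we have $\W(Y+g)+\W(Y-g)\leq2\W(Y)+\kappa\cE(g)$ for
every $Y$. With $Y=X+\xi$, the Cauchy--Schwarz inequality
gives~\eqref{eq_shift}. If $S=-S$, then $I_S(-g)=I_S(g)$, and~\eqref{eq_sym}
is the case $\xi=0$.

For $i\in D$, apply~\eqref{eq_sym} to $S=\R^{D\setminus\{i\}}$ and
$g=t\one_{\{i\}}$, for which $\cE(g)=2dt^2$. Integrating over $t\in[0,1]$
gives $Z_D\geq e^{-\kappa d}Z_{D\setminus\{i\}}$. Iteration
yields~\eqref{eq_unpin}.
\end{proof}

\begin{lemma}\label{lem_gauss}
For $i\in D$, the density of $X_i$ under $\mu_D$ at a point $t$ is at most
\[
\frac{Z_{D\setminus\{i\}}}{Z_D}\,\exp\Bigl\{-\frac{t^2}{2\kappa G_D(i)}\Bigr\}\,.
\]
\end{lemma}

\begin{proof}
On $\R^D$, the function $\W-\cE/(2\kappa)$ is convex, and so is the
nonnegative quadratic form $\cE(X)-X_i^2/G_D(i)$. Hence
$\Phi(X)=\W(X)-X_i^2/(2\kappa G_D(i))$ is convex and even. By Pr\'ekopa's
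theorem, the even function
\[
F(t)=\int_{\R^{D\setminus\{i\}}}e^{-\Phi(Y+t\one_{\{i\}})}\,\dd Y
\]
is log-concave, so $F(t)\leq F(0)=Z_{D\setminus\{i\}}$. The density of $X_i$
equals $Z_D^{-1}F(t)\,e^{-t^2/(2\kappa G_D(i))}$.
\end{proof}

For an integer $R\geq1$, the \emph{cells of radius $R$} are those boxes
$x+\Lambda_R$, $x\in(2R+2)\Z^d$, which are contained in $\Lambda_N$. No bond
joins two different cells. Let $M$ be the number of cells and $\Gamma$ the set
of the remaining sites of $\Lambda_N$. We claim that
\begin{equation}\label{eq_grid}
|\Gamma|\leq C\Bigl(\frac1R+\frac RN\Bigr)|\Lambda_N|
\qquad\text{and}\qquad
Z_{\Lambda_N}\leq C^{|\Gamma|}\,Z_{\Lambda_R}^M\,.
\end{equation}
Indeed, a site of $\Gamma$ lies either on a hyperplane separating the boxes, or
in a box that sticks out of $\Lambda_N$. This gives the first bound. Since
$d\geq2$, it also shows that each site of $\Gamma$ is joined to the outside of
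$\Lambda_N$ by a path avoiding the cells. We can therefore remove the sites of
$\Gamma$ from $\Lambda_N$ one by one, in such a way that the site $i$ being
removed always has a neighbor outside the current domain $D$. Then
$G_D(i)\leq1$, and integrating the bound of Lemma~\ref{lem_gauss} gives
$Z_D\leq\sqrt{2\pi\kappa}\,Z_{D\setminus\{i\}}$. The second bound follows,
because $Z_{\Lambda_N\setminus\Gamma}=Z_{\Lambda_R}^M$.

\subsection{Proof of Theorem~\ref{thm_main}}

Convexity and~\eqref{eq_growth} imply that $\V$ tends to infinity at most
polynomially fast. Thus, for fixed $K\geq1$ and small $\lambda$, the number
$\V(K\cH)$ lies between $1$ and a fixed power of $|\log\lambda|$. We begin
with the normalizing constant.

\begin{lemma}\label{lem_PF}
There is $K\geq1$, depending only on $d$ and $\kappa$, such that
\[
Z_{N,+,\lambda,\upsilon}\geq e^{-2\lambda\V(K\cH)|\Lambda_N|}\,Z_{\Lambda_N}\,.
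\]
\end{lemma}

\begin{proof}
Let $h=K\cH/2$ and use cells of radius $R=\lceil\lambda^{-2}\rceil$. Then
$|\Gamma|$, $M$ and $N^{d-1}$ are all at most $C\lambda^2|\Lambda_N|$. For
$i\in\Lambda_R$, by~\eqref{eq_green},
\[
G_{\Lambda_R}(i)\leq G:=G_{\Lambda_{2R}}(0)\leq C\cH^2/|\log\lambda|\,.
\]
Lemma~\ref{lem_gauss}, \eqref{eq_unpin} and a union bound give
\[
\mu_{\Lambda_R}\bigl(\max_i|X_i|>h\bigr)
\leq CR^d\sqrt G\,e^{-h^2/(2\kappa G)}
\leq C|\log\lambda|^{1/2}\lambda^{cK^2-2d}\,.
\]
Fix $K$ so large that this is at most $1/2$ for small $\lambda$. By
\eqref{eq_grid}, the symmetric set $S=[-h,h]^{\Lambda_N\setminus\Gamma}$
satisfies
\[
I_S(0)\geq(Z_{\Lambda_R}/2)^M\geq e^{-C\lambda^2|\Lambda_N|}Z_{\Lambda_N}\,.
\]

We now lift $S$ above the wall. For $y\in[0,1]^\Gamma$, let
$g^y\in\R^{\Lambda_N}$ be equal to $h$ on the cells and to $y$ on $\Gamma$.
Then
\[
\cE(g^y)\leq Ch^2(|\Gamma|+N^{d-1})\leq Ch^2\lambda^2|\Lambda_N|\,.
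\]
The map $(X,y)\mapsto X+g^y$ is a translation, and it sends
$S\times[0,1]^\Gamma$ into $[0,2h]^{\Lambda_N}$. Discarding the Dirac masses
and using~\eqref{eq_sym}, we get
\[
Z_{N,+,\lambda,\upsilon}
\geq e^{-\lambda\V(2h)|\Lambda_N|}\int_{[0,1]^\Gamma}I_S(g^y)\,\dd y
\geq e^{-(\lambda\V(2h)+Ch^2\lambda^2)|\Lambda_N|}\,Z_{\Lambda_N}\,.
\]
Finally, $Ch^2\lambda^2\leq\lambda\V(2h)$ for small $\lambda$.
\end{proof}

Take $\delta$ as in Theorem~\ref{thm_low}, decreasing it if necessary so that
$\delta\leq1/(6K)$.

\subsubsection{Proof of the upper bound}

On the event $\{\bar X\geq t\cH\}$, Jensen's inequality gives
$\sum_i\V(X_i)\geq\V(t\cH)|\Lambda_N|$. By Theorem~\ref{thm_surface},
Lemma~\ref{lem_PF} and the bound $N^{d-1}\leq\lambda^4|\Lambda_N|$,
\[
\Prob_{N,+,\lambda,\upsilon}(\bar X\geq t\cH)
\leq e^{-\lambda\V(t\cH)|\Lambda_N|}\,
\frac{Z_{N,+,0,\upsilon}}{Z_{N,+,\lambda,\upsilon}}
\leq e^{-\lambda(\V(t\cH)-3\V(K\cH))|\Lambda_N|}\,.
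\]
For $t\geq6K$, convexity gives $3\V(K\cH)\leq\frac12\V(t\cH)$ and
$\V(t\cH)\geq t\V(\cH)$. This proves~\eqref{eq_UB}.

\subsubsection{Proof of the lower bound}

Let $\cL=\{\bar X\leq\delta\cH\}$ and suppose first that $\upsilon>0$. Fix
$w\in(\upsilon,\upsilon_{\rm c})$. For $\lambda<\upsilon$, write
$\upsilon=\lambda^\theta w^{1-\theta}$, where
\[
1>\theta=\frac{\log(w/\upsilon)}{\log(w/\lambda)}
\geq\frac{c_\upsilon}{|\log\lambda|}\,.
\]
The function $u\mapsto Z_{N,+,0,u}(\cL)$ is a polynomial with nonnegative
coefficients. H\"older's inequality and Theorems~\ref{thm_surface}
and~\ref{thm_low} therefore give
\[
Z_{N,+,0,\upsilon}(\cL)
\leq Z_{N,+,0,\lambda}(\cL)^\theta\,Z_{N,+,0,w}^{1-\theta}
\leq e^{-\theta\lambda^{1/3}|\Lambda_N|+C_wN^{d-1}}\,Z_{\Lambda_N}\,.
\]
If $\upsilon=0$, the final bound holds with $\theta=1$ and $C_w=0$, directly
by Theorem~\ref{thm_low}. In both cases, $\V\geq0$ and Lemma~\ref{lem_PF} imply
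\[
\Prob_{N,+,\lambda,\upsilon}(\cL)
\leq\frac{Z_{N,+,0,\upsilon}(\cL)}{Z_{N,+,\lambda,\upsilon}}
\leq e^{-(\theta\lambda^{1/3}-3\lambda\V(K\cH))|\Lambda_N|}
\leq e^{-\lambda^{1/2}|\Lambda_N|}\,,
\]
which is~\eqref{eq_LB}.

To obtain~\eqref{eq_both}, add~\eqref{eq_LB} to~\eqref{eq_UB} with
$t=\eta^{-1}$. For small $\lambda$, we have
$\lambda^{1/2}\geq\eta^{-1}\lambda\V(\cH)$ and
$\lambda\V(\cH)|\Lambda_N|\geq4\log2$, and the claim follows. \qed

\subsection{Proofs of Theorems~\ref{thm_surface} and~\ref{thm_low}}

\begin{proof}[Proof of Theorem~\ref{thm_surface}]
The case $w=0$ is trivial. Let $0<w<\upsilon_{\rm c}$. Since the partition
function increases with $w$, the limit in~\eqref{eq_CW} vanishes at $w$. Cut a
large box $\Lambda_L$ into cells of radius $N$. Pinning every site of $\Gamma$
on the one hand, and using~\eqref{eq_grid} on the other, we get
\[
Z_{L,+,0,w}\geq w^{|\Gamma|}Z_{N,+,0,w}^M\,,\qquad
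Z_{L,+,0,0}\leq Z_{\Lambda_L}\leq C^{|\Gamma|}Z_{\Lambda_N}^M\,.
\]
Consequently,
\[
\log\frac{Z_{N,+,0,w}}{Z_{\Lambda_N}}
\leq\frac{|\Gamma|}{M}\log\frac Cw
+\frac1M\log\frac{Z_{L,+,0,w}}{Z_{L,+,0,0}}\,.
\]
Let $L\to\infty$ with $N$ fixed. Then $|\Lambda_L|/M\to(2N+2)^d$, so the last
term tends to $0$, while $|\Gamma|/M\to(2N+2)^d-(2N+1)^d\leq CN^{d-1}$.
\end{proof}

It remains to prove Theorem~\ref{thm_low}. Given $h>0$, call the box
$B=\Lambda_{2R}$ \emph{low} if $X_i<h$ at some site $i$ of its \emph{core}
$\Lambda_R$. We use the same words for translates of $B$.

\begin{lemma}\label{lem_cell}
Let $s=(4|B|)^{-2}\exp\{-\kappa h^2/G_{\Lambda_R}(0)\}$. For every boundary
condition $\xi$,
\[
\int\one_{\{X\geq0\text{ on }B\}}\;e^{s\one_{\{B\text{ is low}\}}}\,\dd\mu_B^\xi
\leq e^{s/3}\,.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_B^\xi$ and $q=\mu(X\geq0\text{ on }B,\ B\text{ is low})$. If
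$q\leq1/4$, the integral is at most $1+(e^s-1)/4\leq1+s/3$, because
$s\leq1/16$.

If $q>1/4$, there is $i\in\Lambda_R$ such that $S=\{0\leq X_i<h\}$ satisfies
$\mu(S)\geq(4|B|)^{-1}$. By the definition of $G$, there is $g$ supported in
$i+\Lambda_R\subset B$ with $g_i=h$ and $\cE(g)=h^2/G_{\Lambda_R}(0)$. Since
$S-g\subset\{X_i<0\}$, inequality~\eqref{eq_shift} gives
\[
\mu(X_i<0)\geq\mu(S-g)\,\mu(S+g)\geq e^{-\kappa\cE(g)}\mu(S)^2\geq s\,.
\]
The integral is then at most $(1-s)e^s\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
Let $R=\lceil\lambda^{-1/(12d)}\rceil$ and $h=2^{d+2}\delta\cH$, and use cells
of radius $2R$. By~\eqref{eq_grid}, the cells cover at least half of
$\Lambda_N$, so their cores cover at least $2^{-d-1}|\Lambda_N|$ sites. It
follows that a nonnegative configuration in $\cL=\{\bar X\leq\delta\cH\}$ has
at least $M/2$ low cells.

Let $s$ be as in Lemma~\ref{lem_cell}. We have $M\geq|\Lambda_N|/(2|B|)$ and
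$|B|\leq C\lambda^{-1/12}$, and~\eqref{eq_green} gives
$\kappa h^2/G_{\Lambda_R}(0)\leq C\delta^2|\log\lambda|$. Hence
$sM\geq c\lambda^{1/4+C\delta^2}|\Lambda_N|$. Fix $\delta$ so that
$C\delta^2<1/12$. Then, for small $\lambda$,
\begin{equation}\label{eq_sM}
sM/6\geq2\lambda^{1/3}|\Lambda_N|\,.
\end{equation}

Given a set $A\subset\Lambda_N$ of pinned sites, call a cell \emph{clean} if it
avoids $A$, and let $n$ be the number of cells that are both clean and low. On
$\cL\cap\{X\geq0\}$, we have $n\geq M/2-|A|$. Under
$\mu_{\Lambda_N\setminus A}$, condition on the heights outside the clean cells.
The clean cells become independent, each with a law of the form $\mu_B^\xi$ up
to translation. By Markov's inequality and Lemma~\ref{lem_cell},
\[
\mu_{\Lambda_N\setminus A}(\cL,\,X\geq0)
\leq e^{s|A|-sM/2}\int\one_{\{X\geq0\}}\,e^{sn}\,\dd\mu_{\Lambda_N\setminus A}
\leq e^{s|A|-sM/6}\,.
\]
Expanding the product measure and using~\eqref{eq_unpin}, we obtain
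\begin{align*}
Z_{N,+,0,u}(\cL)
&=\sum_{A\subset\Lambda_N}u^{|A|}\,Z_{\Lambda_N\setminus A}\;
\mu_{\Lambda_N\setminus A}(\cL,\,X\geq0)\\
&\leq e^{-sM/6}\,\bigl(1+ue^{\kappa d+s}\bigr)^{|\Lambda_N|}\,Z_{\Lambda_N}\,.
\end{align*}
For $u\leq\lambda$, the middle factor is at most $e^{C\lambda|\Lambda_N|}$.
Together with~\eqref{eq_sM}, this proves the theorem.
\end{proof}

\appendix
\section{Some tools}\label{app_tools}

These are the only results used without proof.

\begin{itemize}
\item (Pr\'ekopa~\cite{Pr}; see also~\cite{BL}.) If $\Phi:\R\times\R^m\to\R$
is convex, then $t\mapsto\int_{\R^m}e^{-\Phi(t,y)}\dd y$ is log-concave.

\item (\cite[Sections~1.5 and~1.6]{La}.) Start simple random walk at the
origin. For $R\geq2$, its expected number of visits to the origin before it
leaves $\Lambda_R$ is of order $\log R$ if $d=2$, and of order $1$ if $d\geq3$.
\end{itemize}

If $P_D$ is the transition matrix of the walk killed outside $D$, then
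$\cE(g)=2d\langle g,(1-P_D)g\rangle$ on $\R^D$, so that
$2d\,G_D(i)=(1-P_D)^{-1}(i,i)$. The expected number of visits above is
therefore $2d\,G_{\Lambda_R}(0)$. Hence, for fixed $a>0$, small $\lambda$ and
$R=\lceil\lambda^{-a}\rceil$,
\begin{equation}\label{eq_green}
c_a\,\frac{\cH^2}{|\log\lambda|}\leq G_{\Lambda_R}(0)\leq G_{\Lambda_{2R}}(0)
\leq C_a\,\frac{\cH^2}{|\log\lambda|}\,.
\end{equation}
We used this with $a=2$ and $a=1/(12d)$. It is the only place where the cases
$d=2$ and $d\geq3$ differ.

\end{document}
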